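\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Phantom Crossing and Late Time Evolution of the New Variable
Modified Chaplygin Gas Interacting with Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the late time evolution of the new variable modified Chaplygin gas,
$p=A_0a^{-n}\rho-B_0a^{-m}\rho^{-\alpha}$, when it feeds a canonical scalar field
at the rate $3H\delta\rho$. No form is assumed for the scale factor, and the
potential is any non-negative $C^2$ function. We count the $\omega=-1$ crossings
of the gas exactly and show that, contrary to an earlier claim, its phantom phase
is at most temporary without interaction. With interaction, the field either runs
to infinity or freezes at a positive value of the potential. We obtain a
criterion, necessary and sufficient apart from threshold values, for the Universe
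as a whole to end in a phantom phase. For a massive field every solution tends to
de Sitter space, from the phantom side if $\delta>m/[3(1+\alpha)]$ and from the
other side if $\delta<m/[3(1+\alpha)]$. For asymptotically exponential potentials
we prove that every runaway solution tends to a power law, and we find the
exponent.
\end{abstract}

\maketitle

Supernova data [1] show that the expansion of the Universe is accelerating, and
recent baryon acoustic oscillation data [2] have renewed the interest in dark
energy whose equation of state (EOS) parameter $\omega=p/\rho$ passes through
$-1$. A much studied candidate for dark energy is the Chaplygin gas [3], with its
generalized and modified versions [4]. Guo and Zhang [5] and Debnath [6] allowed
the coefficient of the negative pressure term to depend on the scale factor $a$.
Chakraborty and Debnath [7] then let both coefficients vary,
\begin{equation}\label{eos}
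p=A(a)\rho-\frac{B(a)}{\rho^{\alpha}},\qquad 0\le\alpha\le1,
\end{equation}
and studied the new variable modified Chaplygin gas
\begin{equation}\label{pl}
A=A_0a^{-n},\qquad B=B_0a^{-m},
\end{equation}
where all four constants are positive. They argued that this gas ends in a
phantom era. They also coupled it to a scalar field, assumed $a=t^\beta$, and
showed graphically for one set of parameters that the potential decays. Crossings
for $A=0$ had been found by Meng, Hu and Ren [8].\\

Bhadra and Debnath [9] later coupled the gas with constant $A$ to dark matter.
They found a linearly stable scaling solution with no crossing, and left the
crossing for other $B(a)$ as a problem. A crossing was obtained in [10] by adding
a phantom field, and a generalized Chaplygin gas together with a canonical field
was studied in [11]. For a fluid with linear EOS and an exponential potential,
the critical points produced by the coupling of [7] and their linear stability
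were found by Billyard and Coley [12] and by B\"ohmer et al [13]. Global results
are known for uncoupled fields [14-16] and for couplings of scalar-tensor type
[17]. The latter couplings can imitate phantom dark energy [18], although the
total EOS stays above $-1$.\\

In this letter we treat the interacting model of [7] globally, for a general
potential and general $A(a)$, $B(a)$. The results are labelled (I)-(IV). Result
(I) counts the crossings of the gas and corrects the late time limit given in
[7]. Result (II) shows that the field either runs away or freezes at positive
potential, which need not be at an extremum. The main result (III) decides when
the total EOS ends below $-1$. Result (IV) derives the power law which was
assumed in [7], and replaces the linear stability of [12, 13] by convergence of
all runaway solutions. To our knowledge (II)-(IV) have not been obtained
before.\\

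We take the flat FRW metric
\begin{equation}
ds^2=dt^2-a^2(t)\,dl^2 ,
\end{equation}
where $dl^2$ is Euclidean, and consider expanding solutions, $H=\dot a/a>0$. With
$8\pi G=1$ the Einstein equations read
\begin{equation}\label{ein}
3H^2=\rho_{tot},\qquad -2\dot H=\rho_{tot}+p_{tot}.
\end{equation}
A prime denotes $d/dN$, where $N=\ln a$. Unless stated otherwise, limits and the
symbol $o(1)$ refer to $N\to\infty$.\\

Two elementary facts about a $C^1$ function $z(N)$ will be used. If, for large
$N$, $z'$ is below a negative constant whenever $z\ge z_0$, then $z\le z_0$ for
all large $N$. We call this, and its mirror image, {\it trapping}. Secondly, if
$z$ is bounded, then each of its upper and lower limits is approached along a
sequence $N_i\to\infty$ on which $z'\to0$. This is the well known {\it
fluctuation lemma}; one takes local extrema if $z$ does not converge and uses the
mean value theorem if it does.\\

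Consider first the gas alone, so that $\rho'=-3(1+\omega)\rho$. Let $A\ge0$ and
$B>0$ be any $C^1$ functions, and put
\begin{equation}
k=1+\alpha,\qquad G=\frac{B}{1+A},\qquad I=\exp\Big(3k\int(1+A)\,dN\Big).
\end{equation}
By (\ref{eos}) the conservation law becomes $(I\rho^k)'=3kBI$, so $\rho$ stays
positive to the future. Since $GI'=3kBI$, we get
\begin{equation}\label{cross}
\big[I(\rho^k-G)\big]'=-IG',\qquad 1+\omega=\frac{1+A}{\rho^k}\,(\rho^k-G).
\end{equation}
Hence, for arbitrary $A$ and $B$, an interval on which $G$ is strictly monotonic
contains at most one crossing. The crossing is into the phantom region if $G$
increases, and out of it if $G$ decreases.\\

Now take the form (\ref{pl}) with $A_0,B_0,n>0$, but allow $m$ to be any real
number, as this will be needed later. We may choose $I=a^{3k}e^{-3kA/n}$, which
vanishes faster than any power of $a$ as $a\to0$. Then
\begin{equation}
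I\rho^k=C_0+3k\int_{-\infty}^{N}BI\,dN ,
\end{equation}
which is the incomplete gamma function solution of [7]. We take $C_0>0$, so that
$\omega\simeq A$ at small $a$. By (\ref{cross}), $1+\omega$ has the sign of
$C_0-J(N)$, where
\begin{equation}\label{J}
J(N)=\int_{-\infty}^{N}IG'\,dN=IG-3k\int_{-\infty}^{N}BI\,dN,\qquad
\frac{G'}{G}=\frac{nA}{1+A}-m .
\end{equation}
Here $G'/G$ decreases strictly from $n-m$ to $-m$. If $m\ge n$, then $J<0$
throughout. If $0<m<n$, then $J$ rises to a maximum
\begin{equation}
C_*=J(\ln a_*)>0,\qquad a_*^{\,n}=A_0(n-m)/m,
\end{equation}
and afterwards decreases to negative values. Indeed, for $m\le3k$ the integral of
$IG'\simeq-mB_0a^{3k-m}$ diverges, while for $m>3k$ the term $IG$ in (\ref{J})
tends to zero. If $m\le0$, then $J$ increases throughout, and for $m<0$ it is
unbounded. We have therefore shown the following.\\

(I) {\it Consider the gas (\ref{pl}) with $C_0>0$. For $m\ge n$ it never reaches
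$\omega=-1$. For $0<m<n$ it crosses $\omega=-1$ exactly twice if $C_0<C_*$, and
does not cross otherwise. For $m<0$ it crosses exactly once and remains phantom.
For $m=0$ it crosses once if $C_0<J(\infty)$, and does not cross otherwise.}\\

For the late time behaviour we shall from now on assume only that
\begin{equation}\label{class}
A\to A_\infty<\infty,\qquad A'\to0,\qquad -B'/B\to m .
\end{equation}
This includes (\ref{pl}), where $A_\infty=0$, and the models of [5, 6]. The
quantity $u=\rho^k/B$ obeys
\begin{equation}
u'=3k-\kappa u,\qquad \kappa=3k(1+A)+B'/B\to\kappa_\infty=3k(1+A_\infty)-m .
\end{equation}
By trapping, $u\to3k/\kappa_\infty$ if $\kappa_\infty>0$, and $u\to\infty$
otherwise. Since $\omega=A-1/u$, in both cases $\omega'\to0$ and
\begin{equation}\label{winf}
\omega\to\min\Big\{A_\infty,\;-1+\frac{m}{3k}\Big\}.
\end{equation}
This extends the limit found for constant $A$ in [5, 6]. For $m>0$ it is greater
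than $-1$, so the uncoupled gas does not end as phantom. In [7] the late time
form was given as $\omega\simeq-B^*a^{3k-m}$ for $m<3k$. However, the limit which
defines $B^*$ there is zero, because the incomplete gamma function in its
denominator grows like $a^{3k-m}$. Fig. 1 of [7] has $0<m<n$, so by (I) any
crossing seen there is followed by a return.\\

The statefinder parameters [19] are $r=\dddot a/(aH^3)$ and
$s=(r-1)/[3(q-\frac12)]$, where $q=-\ddot a/(aH^2)$. In terms of
\begin{equation}
h=-\frac{2\dot H}{H^2}=3(1+\omega_{tot}),\qquad
\omega_{tot}=\frac{p_{tot}}{\rho_{tot}},
\end{equation}
we have
\begin{equation}
q=\frac h2-1,\qquad r=\frac{(h-1)(h-2)-h'}{2},\qquad
s=\frac h3-\frac{h'}{3(h-3)} .
\end{equation}
For the gas (\ref{pl}) alone with $0<m<3k$, we have $h\to m/k$ and $h'\to0$. The
$\{r,s\}$ trajectory thus ends at $s=m/(3k)>0$, on the non-phantom side of
$\Lambda$CDM.\\

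We now couple the gas to a scalar field as in [7],
\begin{equation}\label{int}
\dot\rho+3H(\rho+p)=-3H\delta\rho,\qquad
\dot\rho_\phi+3H(\rho_\phi+p_\phi)=3H\delta\rho ,
\end{equation}
where $\rho_\phi=K+V$, $p_\phi=K-V$, $K=\dot\phi^2/2$,
$\rho_{tot}=\rho+\rho_\phi$ and $p_{tot}=p+p_\phi$. The replacement
$\rho\to a^{3\delta}\rho$, $B\to a^{3k\delta}B$ leaves $\omega$ unchanged and
removes the coupling from the first equation. Hence (I) and (\ref{winf}) hold for
the coupled gas with $m$ replaced by $m-3k\delta$. It follows that
\begin{equation}\label{mu}
\gamma\equiv-\frac{\rho'}{\rho}=3(1+\omega+\delta)\;\to\;
\mu\equiv\min\Big\{3(1+A_\infty+\delta),\;\frac{m}{1+\alpha}\Big\}.
\end{equation}
In the rest of the letter we assume, besides (\ref{class}), that
\begin{equation}\label{hyp}
m>0,\qquad \delta>0,\qquad \mu<6,\qquad V\in C^2(\mathbb R),\qquad V\ge0 .
\end{equation}
For the gas (\ref{pl}) the condition $\mu<6$ holds whenever $\delta<1$. As
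$\mu>0$, the density $\rho$ decays exponentially in $N$. We put
\begin{equation}
\nu=6+3\delta-\mu>3\delta,\qquad \delta_c=\frac{m}{3(1+\alpha)},
\end{equation}
and note that $3\delta-\mu$ has the same sign as $\delta-\delta_c$.\\

The second of equations (\ref{int}) reads
$\dot\phi(\ddot\phi+3H\dot\phi+V_\phi)=3H\delta\rho>0$, where $V_\phi=dV/d\phi$.
So $\dot\phi$ never vanishes. Reflecting $\phi$ if necessary, we take
$\dot\phi>0$. Then
\begin{equation}\label{kg}
\phi'=\frac{\dot\phi}{H},\qquad
(\dot\phi)'=-3\dot\phi-\frac{V_\phi}{H}+\frac{3\delta\rho}{\dot\phi},
\end{equation}
and
\begin{equation}\label{en}
\rho_\phi'=-6K+3\delta\rho .
\end{equation}
Since $\rho$ is integrable and $\rho_\phi\ge0$, equation (\ref{en}) shows that
$\rho_\phi$ is bounded to the future of the initial time $N_0$. So are $K$, $V$,
$H$ and $\dot H$. On a bounded interval of $N$ we have $0<\phi'<\sqrt6$, and
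$\rho\le3H^2$ has a positive lower bound. Thus $V_\phi/H$ is bounded there, and
the last term of (\ref{kg}) keeps $\dot\phi$ away from zero. The solution
therefore exists for all $N\ge N_0$, and $t=\int dN/H\to\infty$. Equation
(\ref{en}) also shows that $\rho_\phi$ converges and that $\int K\,dN<\infty$.\\

Being monotonic, $\phi$ either tends to infinity or {\it freezes} at a finite
value $\phi_\infty$. Suppose that it freezes, and write
$V_\infty=V(\phi_\infty)$. Then $K=\rho_\phi-V$ converges and is integrable, so
$K\to0$. If $V_\phi(\phi_\infty)$ were negative, then
$\ddot\phi\ge-3H\dot\phi-V_\phi$ would finally exceed a positive constant, which
is impossible. So $V_\phi(\phi_\infty)\ge0$. To see that $V_\infty$ cannot
vanish, choose $0<\theta\le1$ with $\theta\gamma\le3\delta$ for large $N$. Since
$6K=\phi'^2(\rho_\phi+\rho)$, we get
\begin{equation}
(\rho_\phi+\theta\rho)'=-6K+(3\delta-\theta\gamma)\rho
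\ge-\frac{\phi'^2}{\theta}(\rho_\phi+\theta\rho)
\ge-\frac{\sqrt6}{\theta}\,\phi'\,(\rho_\phi+\theta\rho).
\end{equation}
Hence the positive quantity $(\rho_\phi+\theta\rho)e^{\sqrt6\phi/\theta}$ is
finally non-decreasing. Its limit is $V_\infty e^{\sqrt6\phi_\infty/\theta}$, so
$V_\infty>0$. This proves the following.\\

(II) {\it Every solution exists for all future time with $H$ and $\dot H$
bounded, so there is no big rip. The field is strictly monotonic. Either
$|\phi|\to\infty$, or the field freezes at a point where $V_\infty>0$ and
$\dot\phi\,V_\phi(\phi_\infty)\ge0$. In the second case
$H\to H_\infty=\sqrt{V_\infty/3}$ and $\omega_{tot}\to-1$.}\\

We call a solution {\it finally phantom} if $\omega_{tot}<-1$, that is
$\dot H>0$, for all large $t$. With $R=\dot\phi/\sqrt\rho$, equations (\ref{ein})
and (\ref{mu}) give
\begin{equation}\label{nec}
-\frac{2\dot H}{\rho}=R^2-\frac{3\delta-\gamma}{3}.
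\end{equation}
For a finally phantom solution this forces $3\delta\ge\mu$ and makes $R$ bounded.
As $H$ increases, $\phi'=R\sqrt\rho/H$ is then integrable, so the field freezes.
Moreover $V<3H^2<V_\infty$ at late times. It remains to decide which of the
frozen solutions are finally phantom.\\

Suppose first that the field freezes on a slope, $V_\phi(\phi_\infty)>0$. By
(\ref{kg}), the ratio $Y=\dot\phi/\rho$ obeys
\begin{equation}
\rho\,Y'=\frac{3\delta}{Y}-\frac{V_\phi}{H}+(\gamma-3)\dot\phi
=\frac{3\delta}{Y}-\frac{V_\phi(\phi_\infty)}{H_\infty}+o(1).
\end{equation}
Since $\rho\to0$, trapping gives $Y\to3\delta H_\infty/V_\phi(\phi_\infty)$. Hence
$R^2=Y^2\rho\to0$, and (\ref{nec}) yields
\begin{equation}\label{slope}
\frac{\dot H}{\rho}\to\frac{3\delta-\mu}{6}.
\end{equation}

Suppose next that $V_\phi(\phi_\infty)=0$, and put
$M=-V_{\phi\phi}(\phi_\infty)$, so that $V_\phi=(M+o(1))(\phi_\infty-\phi)$. With
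$c=3-\mu/2>0$, equation (\ref{kg}) gives
\begin{equation}\label{R}
R'=-(c+o(1))R-\Big(\frac{M}{H_\infty}+o(1)\Big)P+\frac{3\delta}{R},\qquad
P=\frac{\phi_\infty-\phi}{\sqrt\rho}
=\frac1{\sqrt\rho}\int_N^\infty\frac{R\sqrt\rho}{H}\,dN .
\end{equation}
Assume either that $M>0$ or that the solution is finally phantom. In the first
case $R$ is bounded by trapping. In the second we already know that $R$ is
bounded, and $V<V_\infty$ gives $M\ge0$. Let $R_-$ and $R_+$ be the lower and
upper limits of $R$. By l'H\^opital's rule,
$\rho^{-1/2}\int_N^\infty\sqrt\rho\,dN\to2/\mu$. So $P$ is bounded, and its limit
points lie between $2R_-/(\mu H_\infty)$ and $2R_+/(\mu H_\infty)$. Trapping now
gives $R_->0$. Applying the fluctuation lemma to (\ref{R}) at $R_+$ and at $R_-$,
we find
\begin{equation}
cR_+^2+jR_+R_-\le3\delta\le cR_-^2+jR_+R_-,\qquad
j=\frac{2M}{\mu H_\infty^2}=\frac{6M}{\mu V_\infty}.
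\end{equation}
Therefore $R_+=R_-$ and $R^2\to3\delta/(c+j)$. For $3\delta>\mu$, the limit of
(\ref{nec}) is then negative or positive according as $j$ is greater or smaller
than $\mu\nu/[2(3\delta-\mu)]$. If $j$ is greater, then $M>0$ and the solution is
finally phantom. If $j$ is smaller, the assumption that it is finally phantom
leads to a contradiction. Together with (\ref{slope}), this gives our main
result.\\

(III) {\it A solution can be finally phantom only if $\delta\ge\delta_c$ and the
field freezes, with $V$ approaching its limit from below. Conversely, let
$\delta>\delta_c$ and let the field freeze at $\phi_\infty$. If
$V_\phi(\phi_\infty)\ne0$, the solution is finally phantom. If
$V_\phi(\phi_\infty)=0$, it is finally phantom when}
\begin{equation}\label{hill}
-\frac{V_{\phi\phi}(\phi_\infty)}{V(\phi_\infty)}>
\frac{\mu^2(6+3\delta-\mu)}{12(3\delta-\mu)},
\end{equation}
{\it and is not finally phantom when the opposite strict inequality holds.}\\

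Freezing on a slope occurs for every non-constant potential. Choose the
orientation of $\phi$ and an interval $[\phi_0,\phi_1]$ on which $V_\phi>0$. For
a given history $\rho(N)$ of the gas, start the field at $\phi_0$ with
$\dot\phi>0$ and
\begin{equation}
K(N_0)+3\delta\int_{N_0}^\infty\rho\,dN<V(\phi_1)-V(\phi_0).
\end{equation}
By (\ref{en}) the field freezes before reaching $\phi_1$. This is an open
condition on the initial data of the field. For large $N_0$ it is compatible with
$\dot H(N_0)<0$, because $\rho\to0$. So for $\delta>\delta_c$ there is an open
set of such data for which the Universe as a whole crosses $\omega_{tot}=-1$ and
finally stays below it. The Hubble parameter then rises to a finite limit, which
is the behaviour called a pseudo-rip in [20].\\

For many potentials no condition on the data is needed. Let $V\to\infty$ as
$|\phi|\to\infty$, and let $V_\phi\ne0$ wherever $V>0$, as for $V\propto\phi^2$
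or $V\propto\phi^4$. Since $V$ is bounded along each solution, (II) shows that
{\it every} solution freezes on a slope and tends to de Sitter space. By
(\ref{slope}), all solutions are finally phantom if $\delta>\delta_c$, and all
have $\omega_{tot}>-1$ at late times if $\delta<\delta_c$. Without the coupling,
a field with such a potential settles at the minimum and its energy density tends
to zero [14].\\

We turn to the runaway solutions, $\phi\to+\infty$. Let $V>0$ for large $\phi$,
and let $\lambda(\phi)=-V_\phi/V$ have a limit $\lambda$, possibly infinite. As
$V$ is bounded along the solution, $\lambda\ge0$. We use the usual variable $x$
of [21] together with a second variable $y$,
\begin{equation}
x=\frac{\dot\phi}{\sqrt6H},\qquad y=\frac{V}{V+\rho},\qquad
\xi=\ln\frac{1+x}{1-x},\qquad \eta=\ln\frac{y}{1-y}=\ln\frac V\rho .
\end{equation}
Both $x$ and $y$ lie in $(0,1)$. We have $V=3H^2(1-x^2)y$, and the density
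parameter of the gas is $\Omega=\rho/(3H^2)=(1-x^2)(1-y)$. From (\ref{ein}) and
from $(\ln\Omega)'=h-\gamma$ we get two expressions for $h$,
\begin{equation}\label{h}
h=6x^2+(\gamma-3\delta)\Omega=\gamma-x\xi'-y\eta' .
\end{equation}
Using the first of these in (\ref{kg}), we obtain the exact equations
\begin{equation}\label{sys}
\xi'=y\big[\sqrt6\,\lambda(\phi)-6x\big]
+(1-y)\Big[\frac{3\delta}{x}-(6+3\delta-\gamma)x\Big],\qquad
\eta'=\gamma-\sqrt6\,\lambda(\phi)\,x .
\end{equation}

If $\lambda=0$, then $\eta'\to\mu$, so $y\to1$. Trapping gives $x\to0$, and hence
$h\to0$ and $\Omega\to0$. If $\lambda>0$, then at late times $\xi'$ exceeds a
positive constant whenever $x$ is small, so finally $x\ge x_0$ for some $x_0>0$.
For $\lambda=\infty$ this gives $V/\rho\to0$. Equation (\ref{en}) can be written
as
$$(\rho_\phi/\rho)'=(\gamma-6)\rho_\phi/\rho+6V/\rho+3\delta ,$$
so that $\rho_\phi/\rho\to3\delta/(6-\mu)$. Then $x^2\to3\delta/\nu$,
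$\Omega\to(6-\mu)/\nu$ and $h\to\mu$.\\

Now let $0<\lambda<\infty$, and define
\begin{equation}
b=\sqrt6\lambda,\quad f(x)=b-6x,\quad g(x)=\frac{3\delta}{x}-\nu x,\quad
x_1=\frac b6,\quad x_2=\sqrt{\frac{3\delta}{\nu}},\quad x_3=\frac\mu b .
\end{equation}
The functions $f$ and $g$ are decreasing and vanish at $x_1$ and $x_2$
respectively. Also $x_2<1$ and $x_1x_3=\mu/6<1$. Equations (\ref{sys}) become
\begin{equation}\label{lim}
\xi'=yf(x)+(1-y)g(x)+o(1),\qquad \eta'=-b\,\Delta+o(1),\qquad \Delta=x-x_3 .
\end{equation}
The numbers $f_3=f(x_3)$ and $g_3=g(x_3)$ have the signs of $\lambda^2-\mu$ and
$\lambda^2-\lambda_*^2$ respectively, where
\begin{equation}\label{ls}
\lambda_*^2=\frac{\mu^2\nu}{18\delta}
=\mu+\frac{\mu(6-\mu)(\mu-3\delta)}{18\delta}.
\end{equation}
We shall show that one of the following happens:
\begin{center}
(a) $\eta\to+\infty$;\qquad (b) $\eta\to-\infty$;\qquad
(c) $x\to x_3$, $\xi'\to0$, $\eta'\to0$, and $f_3g_3\le0$.
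\end{center}

If $x_3\ge1$, then $x_1<1$. Trapping gives $\limsup x\le\max\{x_1,x_2\}<x_3$, and
(a) holds. So let $x_3<1$, and take $x_0<x_3$. We write the first of equations
(\ref{lim}) as
\begin{equation}
\xi'=U-D\Delta+o(1),\qquad U=yf_3+(1-y)g_3,\qquad
D=6y+(1-y)\Big(\nu+\frac{3\delta}{xx_3}\Big).
\end{equation}
On the rectangle $[x_0,1]\times[0,1]$, the function $D$ lies between two positive
constants. If $f_3=g_3=0$, trapping gives (c) at once. Otherwise consider
\begin{equation}\label{L}
L=2b\int_{x_3}^{x}\frac{z-x_3}{1-z^2}\,dz+g_3\ln y-f_3\ln(1-y).
\end{equation}
Since $\Delta$ and $U$ are bounded,
\begin{equation}
L'=b\Delta\,\xi'+U\eta'=-bD\Delta^2+o(1).
\end{equation}
Monotonic functions for an uncoupled fluid with linear EOS and an exactly
exponential potential were constructed in [16]. Here the $o(1)$ terms need not be
integrable, so we add a small cross term, as is customary for damped oscillators.
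Using $U(U-D\Delta)\ge(U^2-D^2\Delta^2)/2$, we get
\begin{align}
(U\Delta)'&=-b(f_3-g_3)y(1-y)\Delta^2+\tfrac12(1-x^2)U(U-D\Delta)+o(1)\nonumber\\
&\ge\tfrac14(1-x^2)U^2-c_1\Delta^2+o(1)
\end{align}
for some constant $c_1$. For a small enough $\epsilon>0$, the function
$W=L-\epsilon U\Delta$ therefore satisfies
\begin{equation}\label{W}
W'\le-\Theta+o(1),\qquad \Theta=c_2\big[\Delta^2+(1-x^2)U^2\big],\qquad c_2>0 .
\end{equation}
The continuous function $\Theta$ has at most one zero $Z=(x_3,y_3)$ in the
rectangle, and $Z$ exists only if $f_3g_3\le0$. Also $W$ is continuous at $Z$.
This holds even if $y_3$ is $0$ or $1$, since the singular logarithm in (\ref{L})
then has coefficient zero.\\

Suppose that $Z$ is a limit point of the orbit but not its limit. Then for some
$\ell>0$ the orbit is at distance at least $2\ell$ from $Z$ at arbitrarily late
times. Take any $\ell_1<\ell$. At late times $W'\le-\Theta/2$ outside the disc of
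radius $\ell_1$ about $Z$. The velocity $(x',y')$ is bounded, so an excursion
which leaves this disc, reaches distance $2\ell$ and returns must spend a fixed
minimum time at distances between $\ell$ and $2\ell$. It thus lowers $W$ by at
least a positive amount independent of $\ell_1$. For small $\ell_1$ this
contradicts the continuity of $W$ at $Z$.\\

Hence either the orbit tends to $Z$, which gives (c), or $\Theta$ finally stays
above a positive constant. In the latter case $W\to-\infty$ by (\ref{W}). The
integral in (\ref{L}) is non-negative and $U\Delta$ is bounded, so this requires
$|\eta|\to\infty$, which gives (a) or (b).\\

In case (a), trapping gives $x\to\min\{x_1,1\}$, and the limit of $\eta'$ cannot
be negative. So $\min\{x_1,1\}\le x_3$. Since $x_1x_3<1$, we must have $x_1<1$ and
$x_1\le x_3$, that is $\lambda^2\le\mu$. Then $\Omega\to0$ and $h\to\lambda^2$. In
case (b) we get in the same way $x\to x_2\ge x_3$, that is
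$\lambda^2\ge\lambda_*^2$. Then $\Omega\to(6-\mu)/\nu$ and, by (\ref{h}),
$h\to\mu$. In case (c), $\lambda^2$ lies between $\mu$ and $\lambda_*^2$, and
(\ref{h}) gives $h\to\mu$ and $(\mu-3\delta)\Omega\to\mu-\mu^2/\lambda^2$.\\

When $\lambda_*^2<\lambda^2<\mu$, both (a) and (b) occur. In this range we can
choose $x_\pm$ with $x_1<x_-<x_3<x_+<x_2$, so that $f(x_-)<0<g(x_+)$. Take $y_0$
small and the initial values of $N$ and $\phi$ large. By (\ref{sys}), the region
$x<x_-$, $y>1-y_0$ is then invariant to the future, and $\eta'$ exceeds a positive
constant in it. Likewise the region $x>x_+$, $y<y_0$ is invariant, and $\eta'$ is
below a negative constant in it. Both regions contain such initial data, because
$V(\phi)$ and $\rho(N)$ can be made small independently. These solutions run away
by (II), since $V_\phi<0$ for large $\phi$. We have now proved the following.\\

(IV) {\it Let $\phi\to+\infty$ and $-V_\phi/V\to\lambda\in[0,\infty]$. Then
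$h=3(1+\omega_{tot})$ tends to}
\begin{equation}\label{hinf}
h_\infty=\begin{cases}
\lambda^2 & \text{if }\ \lambda^2<\min\{\mu,\lambda_*^2\},\\
\mu & \text{if }\ \lambda^2\ge\mu,\\
\lambda^2\ \text{or}\ \mu & \text{if }\ \lambda_*^2\le\lambda^2<\mu .
\end{cases}
\end{equation}
{\it The last range is non-empty exactly when $\delta>\delta_c$, and in its
interior each value is reached from an open set of field data. In the first range
$\Omega\to0$. For $\mu<\lambda^2<\lambda_*^2$ one has
$\Omega\to\mu(\lambda^2-\mu)/[\lambda^2(\mu-3\delta)]$, and for
$\lambda^2>\max\{\mu,\lambda_*^2\}$ one has $\Omega\to(6-\mu)/\nu$.}\\

Since $d(1/H)/dt=h/2$, it follows for $\lambda>0$ that
\begin{equation}
tH\to\beta,\qquad \frac{\ln a}{\ln t}\to\beta,\qquad V\le3H^2=O(t^{-2}),\qquad
\beta=\frac{2}{h_\infty}\ge\frac{2(1+\alpha)}{m}.
\end{equation}
So the power law and the decay of the potential hold for every such runaway
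solution, and $\beta$ is no longer a free parameter. If $m<2(1+\alpha)$, all
these solutions accelerate, however steep the potential is. For
$V=V_0e^{-\lambda\phi}$ with $\lambda>0$, the sign of $\dot\phi$ at one instant
selects the branch. If $\dot\phi>0$, the field cannot freeze and (IV) applies. If
$\dot\phi<0$, it cannot run away, and the potential {\it grows} to a constant.\\

The proofs of (II)-(IV) use the gas only through $\gamma\to\mu\in(0,6)$, provided
that the comparison of $\delta$ with $\delta_c$ is read as that of $3\delta$ with
$\mu$. They therefore apply also to dust with $0<\delta<1$, where
$\mu=3(1+\delta)$. For an exponential potential, the end states (a), (b) and (c)
then reduce to the critical points C, E and D of model (II) in [13], and
(\ref{ls}) reproduces the existence range of D. The frozen solutions approach
$x=0$, where the equations in these variables are singular, and they do not
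appear among the critical points listed there.\\

To summarize, the new variable modified Chaplygin gas by itself can be phantom
only for a finite period. When it feeds a scalar field, the gas remains phantom
if $\delta>m/[3(1+\alpha)]$. The Universe as a whole then does the same if the
field freezes on a slope or on a sufficiently sharp hilltop, and there is never a
big rip. A decaying potential and a final phantom era of the Universe cannot
occur in the same solution. We have not settled the threshold cases of (III),
namely $\delta=\delta_c$ and equality in (\ref{hill}), or the expansion rate of
runaway solutions when $V_\phi/V$ has no limit, and we have not treated
$\delta<0$. All the results concern the homogeneous background. The freezing is
caused by the force $3H\delta\rho/\dot\phi$ which this phenomenological coupling
implies, and it should not be expected for couplings that vanish with
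$\dot\phi$.\\\\

{\bf References:}\\
\\
$[1]$ A. G. Riess et al, {\it Astron. J.} {\bf 116} 1009 (1998); S. Perlmutter et
al, {\it Astrophys. J.} {\bf 517} 565 (1999).\\
$[2]$ M. Abdul Karim et al (DESI Collaboration), arXiv:2503.14738.\\
$[3]$ A. Kamenshchik, U. Moschella and V. Pasquier, {\it Phys. Lett. B} {\bf 511}
265 (2001).\\
$[4]$ M. C. Bento, O. Bertolami and A. A. Sen, {\it Phys. Rev. D} {\bf 66} 043507
(2002); H. B. Benaoum, {\it hep-th}/0205140; U. Debnath, A. Banerjee and S.
Chakraborty, {\it Class. Quantum Grav.} {\bf 21} 5609 (2004).\\
$[5]$ Z. K. Guo and Y. Z. Zhang, {\it Phys. Lett. B} {\bf 645} 326 (2007).\\
$[6]$ U. Debnath, {\it Astrophys. Space Sci.} {\bf 312} 295 (2007).\\
$[7]$ W. Chakraborty and U. Debnath, arXiv:1006.2227.\\
$[8]$ X. H. Meng, M. G. Hu and J. Ren, {\it astro-ph}/0510357.\\
$[9]$ J. Bhadra and U. Debnath, arXiv:1109.3578.\\
$[10]$ S. Chattopadhyay and U. Debnath, arXiv:1012.5633.\\
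$[11]$ S. del Campo et al, arXiv:1303.5779.\\
$[12]$ A. P. Billyard and A. A. Coley, {\it Phys. Rev. D} {\bf 61} 083503
(2000).\\
$[13]$ C. G. B\"ohmer, G. Caldera-Cabral, R. Lazkoz and R. Maartens,
arXiv:0801.1565.\\
$[14]$ J. Miritzis, {\it gr-qc}/0303014.\\
$[15]$ A. Nunes and J. P. Mimoso, {\it gr-qc}/0008003.\\
$[16]$ A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.\\
$[17]$ G. Leon and F. O. Franz Silva, arXiv:2007.11140.\\
$[18]$ S. Das, P. S. Corasaniti and J. Khoury, {\it Phys. Rev. D} {\bf 73} 083509
(2006); K. R. de O. Pompeu, J. Rebou\c{c}as and R. Rosenfeld, arXiv:2608.23712.\\
$[19]$ V. Sahni, T. D. Saini, A. A. Starobinsky and U. Alam, {\it JETP Lett.}
{\bf 77} 201 (2003).\\
$[20]$ P. H. Frampton, K. J. Ludwick and R. J. Scherrer, {\it Phys. Rev. D}
{\bf 85} 083001 (2012).\\
$[21]$ E. J. Copeland, A. R. Liddle and D. Wands, {\it Phys. Rev. D} {\bf 57} 4686
(1998).\\

\end{document}
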